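\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On invariant submanifolds of geodesic flows in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeghib proved that closed submanifolds invariant under the geodesic flow of a closed hyperbolic manifold come from totally geodesic submanifolds. We show that this fails in variable negative curvature, in every dimension $n\geq 5$, even when the metric and the submanifold are real analytic. In fact, up to a constant time scale, every reversible Reeb flow near the geodesic flow of a suitable hyperbolic manifold occurs on such a submanifold. Consequently the restricted flow need not be $C^1$-conjugate to any Riemannian geodesic flow.
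\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold of negative sectional curvature, and let $SM$ be its unit tangent bundle. The geodesic flow on $SM$ is Anosov, so it has many closed invariant sets, most of them fractal. By a \emph{subsystem} we mean a closed connected invariant submanifold $V\subset SM$. The obvious subsystems are the components of the unit tangent bundles of closed immersed totally geodesic submanifolds. We call these \emph{standard}.

The study of regular invariant sets of hyperbolic systems goes back to Hirsch \cite{Hi}, Franks \cite{Fr} and Ma\~n\'e \cite{Ma}. Its theme is that a little regularity forces an invariant set to have an algebraic or geometric origin. For geodesic flows, Zeghib \cite{Ze1}, \cite{Ze2} proved that every $C^1$ subsystem of a closed hyperbolic manifold is standard.

In variable curvature one cannot expect finite regularity to be enough. If a totally geodesic submanifold is much less curved than its normal directions, then its unit tangent bundle is $r$-normally hyperbolic for a large $r$. It therefore survives small perturbations of the metric as a $C^r$ subsystem \cite{HPS}, although the totally geodesic submanifold itself may disappear. This mechanism gives only finitely many derivatives. Subsystems in variable curvature were studied by Zeghib in \cite{Ze3}, and his work leads to the following question.

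\begin{ques}\label{q}
Let $M$ be a closed negatively curved manifold. Is every $C^\infty$ subsystem of $SM$ standard? Is this true at least when the metric and the subsystem are real analytic?
\end{ques}

There are reasons to expect a positive answer. High regularity of an object that normally has only finite regularity often forces rigidity, as in the theorem of Benoist, Foulon and Labourie on smooth Anosov splittings \cite{BFL}. Also, Filip, Fisher and Lowe \cite{FFL} used analytic invariant sets to prove that a closed analytic negatively curved manifold with infinitely many closed totally geodesic hypersurfaces is hyperbolic. We show that the answer to both parts is nevertheless negative.

For a closed hyperbolic manifold $\Sigma$, let $\lambda$ be the Liouville form on $S\Sigma$, let $\iota(v)=-v$, and let $P\Sigma=S\Sigma/\iota$. A $1$-form $\theta$ on $S\Sigma$ is \emph{reversible} if $\iota^*\theta=-\theta$. Put
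$$n(2)=5,\qquad n(3)=8,\qquad n(k)=(k^2+5k-2)/2\quad (k\geq4).$$

\begin{main}
Let $k\geq 2$ and $n\geq n(k)$. There are closed hyperbolic manifolds $\Sigma^k$ and $M^n$, a constant $c>0$, and a $C^\infty$ neighborhood $\mathcal U$ of $\lambda$ among reversible contact forms, with the following properties.
\begin{enumerate}
\item For every $\theta\in\mathcal U$ there is a negatively curved metric $g$ on $M$ with a non-standard $C^\infty$ subsystem $V$, on which the geodesic flow is smoothly conjugate to the Reeb flow of $c\theta$. The projection $V\to M$ is a double cover of an embedded copy of $P\Sigma$.
\item If $\theta$ is real analytic, then $g$, $V$ and the conjugacy can be taken real analytic.
\item If $k=2$, there is a real analytic $\theta\in\mathcal U$ for which the flow on $V$ is not $C^1$-conjugate to the geodesic flow of any closed Riemannian manifold.
\end{enumerate}
\end{main}

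\begin{remark}
The forms in $\mathcal U$ include the Hilbert forms of all reversible Finsler metrics close to the hyperbolic metric of $\Sigma$. So the geodesic flows of these Finsler metrics, suitably scaled, are subsystems of negatively curved Riemannian geodesic flows. Our metrics are not tightly pinched. We do not decide Question \ref{q} under a pinching assumption, or in dimensions $3$ and $4$.
\end{remark}

{\bf Example of $k=2$, $n=5$:} Take $\theta=\lambda$. We obtain a closed analytic negatively curved $5$-manifold with a closed analytic $3$-dimensional submanifold $P$ that is foliated by ambient geodesics. Almost every leaf is dense in $P$. Yet $P$ is a circle bundle over a surface, so it carries no negatively curved metric, and in particular it is not totally geodesic.

\begin{remark}
In Section \ref{sec:ver} we push each geodesic of a totally geodesic $\Sigma\subset M$ off $\Sigma$, in a normal direction that depends quadratically on its velocity. Distinct geodesics then become disjoint. In Section \ref{sec:reeb} we use this to adjust them independently of each other. The entropy computation needed for (3) is in the appendix.
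\end{remark}

\section{Veronese bundles}\label{sec:ver}

This section constructs the example with $\theta=\lambda$. In Section \ref{sec:tube} we choose $\Sigma$ and $M$. In Section \ref{sec:conn} we give $\Sigma$ a prescribed normal connection while keeping the curvature negative, and in Section \ref{sec:sep} we separate its geodesics. Throughout, $d=n-k$. Points of $\Sigma\times\R^d$ are written $(x,e)$, and $r=|e|$. We write $g_\Sigma$ for the hyperbolic metric of $\Sigma$, and $\beta=dr^2+\sinh^2 r\,g_{S^{d-1}}$ for the $O(d)$-invariant hyperbolic metric on $\R^d$.

\subsection{Wide tubes}\label{sec:tube}
The first lemma is a standard separability argument (compare \cite{Lo}).

\begin{lem}\label{lem:tube}
Let $n>k\geq2$. There is a closed oriented hyperbolic $k$-manifold $\Sigma$ such that, for every $R>0$, the tube
$$\big(\Sigma\times\{r<R\},\ \cosh^2 r\,g_\Sigma+\beta\big)$$
is isometric to an open subset of a closed hyperbolic $n$-manifold.
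\end{lem}

\begin{proof}
Consider the form $-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2$ with standard basis $b_0,\dots,b_n$. Its orthogonal group over $\Z[\sqrt2]$ has a torsion-free subgroup $\Gamma$ of finite index that is a cocompact lattice in $\mathrm{SO}_0(n,1)$. The subgroup $\Lambda\subset\Gamma$ fixing $b_{k+1},\dots,b_n$ acts cocompactly on $\HH^k\subset\HH^n$. Put $\Sigma=\Lambda\backslash\HH^k$. Then $\Lambda\backslash\HH^n$ is $\Sigma\times\R^d$ with the stated metric. The groups
$$\Gamma_m=\{\gamma\in\Gamma:\ \gamma b_i\equiv b_i \bmod m\ \text{ for all } i>k\}$$
have finite index in $\Gamma$ and contain $\Lambda$. Each $\gamma\notin\Lambda$ lies outside $\Gamma_m$ for all large $m$. The elements with $\operatorname{dist}(\HH^k,\gamma\HH^k)\leq 2R$ form finitely many double cosets of $\Lambda$. Hence the tube embeds in $\Gamma_m\backslash\HH^n$ when $m$ is large.
\end{proof}

We fix this $\Sigma$ from now on.

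\subsection{Prescribing the normal connection}\label{sec:conn}
Let $D$ be a metric connection on the trivial bundle $\Sigma\times\R^d$, with $\mathfrak{so}(d)$-valued connection form $A$. For a tangent vector $(v,\dot e)$ at $(x,e)$ we write $De=\dot e+A(v)e$. The construction near $\Sigma$ below is modeled on Anderson's negatively curved metrics on vector bundles \cite{An}. Changing a hyperbolic metric inside a wide tube is an idea of Gromov and Thurston \cite{GT}.

\begin{prop}\label{prop:conn}
There are $a>1$, a closed hyperbolic $n$-manifold $M$ containing $\Sigma\times\{r\le1\}$, and a negatively curved metric $g_1$ on $M$ that is given for $r\leq1$ by
$$g_1=a^2\cosh^2 r\;|v|^2+\beta_e(De,De).$$
Here $|v|$ is the norm of $g_\Sigma$.
\end{prop}

\begin{proof}
Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Given $a>1$, choose a smooth function $w$ on $[0,\infty)$ with $w''>0$, such that $w=a\cosh r$ on $[0,2]$ and $w=\cosh r$ on $[R_0,\infty)$. This is possible as soon as
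$$a\sinh 2<\frac{\cosh R_0-a\cosh2}{R_0-2}<\sinh R_0,$$
which holds for large $R_0$. On $\Sigma\times\R^d$ define
$$g_1=w(r)^2|v|^2+\beta_e\big(\dot e+\chi(r)A(v)e,\ \dot e+\chi(r)A(v)e\big).$$
For $r\geq R_0$ this is the metric of Lemma \ref{lem:tube}. So it extends by the hyperbolic metric to the manifold $M$ that the lemma gives for $R=R_0+1$. It remains to choose $a$ so that $g_1$ is negatively curved.

For $r\geq2$, $g_1$ is a warped product with negatively curved base $(\R^d,\beta)$, negatively curved fiber $\Sigma$, and strictly convex warping function. Such a metric is negatively curved \cite{BO}.

For $r\leq2$ we compare $g_1$ with $g_0=a^2\cosh^2r\,g_\Sigma+\beta$. The curvature operator of $g_0$ equals $-\mu$ on $\Lambda^2T\Sigma$ and $-1$ on its orthogonal complement, where
$$\mu=\frac{a^{-2}+\sinh^2r}{\cosh^2r}.$$
Near a given point of $\Sigma$, use normal coordinates $y$, $|y|<1$, for the metric $a^2g_\Sigma$. In the coordinates $(y,e)$, the matrix of $g_0$, its inverse, and its derivatives of any fixed order are bounded independently of $a$ and of the point. The coefficients of $A$ are $O(a^{-1})$ in $C^3$, and hence so is $g_1-g_0$. On $1\leq r\leq2$ we have $\mu\geq\tanh^21$, so $g_1$ is negatively curved there for large $a$.

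For $r\leq1$ we need a finer estimate. Here the formula for $g_1$ does not depend on the orthonormal trivialization. So we may compute in a radial gauge centered at the given point, and define $g_0$ using that gauge. The connection form now vanishes at $y=0$, so its coefficients in the coordinates $y$ are $O(a^{-2})$ in $C^3$. Therefore the difference $T$ of the curvature tensors of $g_1$ and $g_0$ is $O(a^{-2})$ in $C^1$.

The map $e\mapsto-e$ is an isometry of both metrics. Thus $\{e=0\}$ is totally geodesic for both, with the same induced metric. The components of $T$ with four $y$-indices therefore vanish at $e=0$, and so they are $O(a^{-2}r)$. Write a bivector as $\omega=\omega'+\omega''$, with $\omega'\in\Lambda^2T\Sigma$ and $\omega''$ orthogonal to $\Lambda^2T\Sigma$. Then
$$|T(\omega,\omega)|\leq Ca^{-2}\big(r|\omega'|^2+|\omega'||\omega''|+|\omega''|^2\big).$$
For $r\leq 1$ we have $\mu\geq(a^{-2}+r^2)/3$, so $r\leq 2a\mu$ and $1\leq2a\sqrt\mu$. Hence
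$$|T(\omega,\omega)|\leq C'a^{-1}\big(\mu|\omega'|^2+|\omega''|^2\big),$$
with $C'$ independent of $a$. For $a>C'$ the curvature operator of $g_1$ is negative definite on $r\le 1$.
\end{proof}

\subsection{Separating the geodesics}\label{sec:sep}
Let $Q\to\Sigma$ be the bundle of traceless symmetric endomorphisms of $T\Sigma$, with the inner product $\operatorname{tr}(BB')$. The Veronese map is
$$q:T\Sigma\to Q,\qquad q(v)=\sqrt{\tfrac{k}{k-1}}\Big(v\otimes v-\tfrac{|v|^2}{k}\,\mathrm{Id}\Big).$$
It commutes with parallel transport, it induces an embedding $P\Sigma\to Q$, and
\begin{equation}\label{eq:q}
\langle q(v),q(u)\rangle=\frac{k\langle v,u\rangle^2-|v|^2|u|^2}{k-1}.
\end{equation}

The assumption $n\geq n(k)$ ensures that $Q$ embeds isometrically in $\Sigma\times\R^d$. For $k=2$, $Q$ is an oriented plane bundle with even Euler number, so $Q\oplus\R$ is trivial. For $k=3$, $\Sigma$ is parallelizable, so $Q$ is trivial of rank $5$. In general $Q$ has rank $k(k+1)/2-1$, and any bundle over a $k$-manifold becomes trivial after adding a suitable bundle of rank $k$.

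Fix such an embedding. Let $D$ be the sum of the Levi-Civita connection on $Q$ and any metric connection on $Q^\perp$. Let $a$, $M$ and $g_1$ be given by Proposition \ref{prop:conn}.

\begin{defn}
Let $j:S\Sigma\to M$ be the composition of $S\Sigma\to P\Sigma$ with an embedding. Let $\theta$ be a reversible contact form with Reeb field $X_\theta$. A metric $g$ on $M$ \emph{realizes $\theta$ along $j$} if $g(j_*X_\theta,j_*\,\cdot\,)=\theta$ and $j$ maps Reeb orbits to geodesics.
\end{defn}

These geodesics have unit speed, since $\theta(X_\theta)=1$.

\begin{thm}\label{thm:ver}
For small $\rho>0$, define $j(v)=(x,\rho\,q(v))$ for $v\in S_x\Sigma$. There are $c>0$ and a negatively curved metric $g_2$ on $M$ that realizes $c\lambda$ along $j$.
\end{thm}

\begin{proof}
Put $\delta=\sinh\rho\cosh\rho$, and define $g_2$ as a quadratic form by
$$g_2=g_1-2a^2\delta\,\chi(2r)\,\langle e,q(v)\rangle .$$
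As $\rho\to0$, $g_2$ converges smoothly to $g_1$. So it is a negatively curved metric for small $\rho<1/2$. For $r\leq1/2$,
$$g_2=F(e,v)+\beta_e(De,De),\qquad F(e,v)=a^2\big(\cosh^2|e|\;|v|^2-2\delta\langle e,q(v)\rangle\big).$$
Let $|v|=1$ and $e=\rho\,q(v)$. Then $|e|=\rho$. By the choice of $\delta$ and by \eqref{eq:q}, the fiber derivatives of $F$ at $(e,v)$ are
\begin{equation}\label{eq:F}
\partial_eF=2a^2(\sinh\rho\cosh\rho-\delta)\langle q(v),\cdot\,\rangle=0,\qquad \partial_vF=2c^2\langle v,\cdot\,\rangle,
\end{equation}
where $c^2=a^2(\cosh^2\rho-2\delta\rho)>0$.

Let $\gamma$ be a unit speed geodesic of $\Sigma$, and let $\sigma=j\circ\dot\gamma=(\gamma,e)$. Then $D_te=0$, because $q$ is parallel. Consider a variation of $\sigma$ with fixed endpoints and parameter $s$. The term $\beta_e(D_te,D_te)$ has zero first variation. Since $F$ is invariant under parallel transport of $(e,v)$, the first variation of $\int g_2(\dot\sigma,\dot\sigma)\,dt$ is
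$$\int\big(\partial_eF(D_se)+\partial_vF(\nabla_t\partial_s\gamma)\big)\,dt=2c^2\int\langle\dot\gamma,\nabla_t\partial_s\gamma\rangle\,dt=0.$$
So $\sigma$ is a geodesic of $g_2$.

Let $X$ be the Reeb field of $\lambda$. Equation \eqref{eq:F} and $D_te=0$ give $g_2(j_*X,j_*\,\cdot\,)=c^2\lambda$. The Reeb field of $c\lambda$ is $X/c$, and the theorem follows.
\end{proof}

\section{Application to Reeb flows}\label{sec:reeb}

We now show that realization along $j$ is stable under changes of the contact form, and that it can be achieved analytically. Give $M$ and $\Sigma$ the analytic structures of their hyperbolic metrics. We use two classical facts about closed real analytic manifolds \cite{Ca}, \cite{Gr}. First, analytic maps and tensor fields are $C^\infty$-dense among smooth ones. Second, Cartan's Theorems A and B hold: a coherent analytic sheaf is generated by its global sections and has no higher cohomology.

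By the first fact, the embedding $P\Sigma\to M$ of Theorem \ref{thm:ver} is isotopic to an analytic one. After moving $j$ and $g_2$ by a diffeomorphism of $M$, we may thus assume that $j$ is analytic. Let $P=j(S\Sigma)$.

\begin{lem}\label{lem:an}
Let $l\in\{0,1\}$, and let $T$ be a smooth function or symmetric tensor field on $M$ whose $l$-jet along $P$ is analytic. Then $T$ is a $C^\infty$ limit of analytic fields with the same $l$-jet along $P$.
\end{lem}

\begin{proof}
The analytic fields with vanishing $l$-jet along $P$ form a coherent sheaf. By Theorem B, there is a global analytic field $T_0$ with the same $l$-jet as $T$. By Theorem A and compactness, the sheaf has global generators $T_1,\dots,T_N$. Taylor's formula and a partition of unity give smooth functions $u_i$ with $T=T_0+\sum u_iT_i$. Now approximate the $u_i$ by analytic functions.
\end{proof}

Step 2 of the next proof is the familiar criterion for a flow to be geodesible (see \cite{Su}).

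\begin{prop}\label{prop:real}
Let $g$ be a smooth metric realizing $\theta$ along $j$, and let $\mathcal G$ be a $C^\infty$ neighborhood of $g$. Every reversible form $\theta'$ that is sufficiently $C^\infty$-close to $\theta$ is realized along $j$ by a metric in $\mathcal G$. If $\theta'$ is analytic, this metric can be taken analytic.
\end{prop}

\begin{proof}
The form $\theta'$ is contact, and its Reeb field $Z$ is close to $X_\theta$. Both $\theta'$ and $Z$ change sign under $\iota$. We regard them as objects on $P$, defined up to a common sign.

\textbf{Step 1}: Choose an analytic metric $g'$ close to $g$. The $1$-form $\eta=\theta'-g'(Z,\cdot)|_{TP}$ is small. The symmetric tensor
$$b=\eta\otimes\theta'+\theta'\otimes\eta-\eta(Z)\,\theta'\otimes\theta'$$
does not depend on the sign, so it is well defined on $P$. It satisfies $b(Z,\cdot)=\eta$. Extend $b$ by zero on the $g'$-normal bundle of $P$, and then to a small symmetric tensor on $M$. The metric $g''=g'+b$ is close to $g$, and $g''(Z,\cdot)|_{TP}=\theta'$.

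\textbf{Step 2}: The field $Z$ has unit length for $g''$. Let $\nu=\nabla''_ZZ$, which is a well defined vector field along $P$. For $Y$ tangent to $P$,
$$g''(\nu,Y)=g''(\nabla''_ZZ,Y)-g''(\nabla''_YZ,Z)=d\theta'(Z,Y)=0.$$
So $\nu$ is normal to $P$. It is small, because the corresponding field for $(g,\theta)$ is zero.

\textbf{Step 3}: Choose a small function $\varphi$ on $M$ with $\varphi=0$ and $d\varphi=g''(\nu,\cdot)$ along $P$. This is possible by Step 2. The metric $\hat g=e^{2\varphi}g''$ agrees with $g''$ at points of $P$, and
$$\hat\nabla_ZZ=\nu+2(Z\varphi)Z-\operatorname{grad}_{g''}\varphi=0.$$
Thus $\hat g$ realizes $\theta'$.

Both extensions can be made with a fixed tubular neighborhood and a fixed cutoff. Then $\hat g\to g$ in $C^\infty$ as $(g',\theta')\to(g,\theta)$, which proves the first assertion. Suppose that $\theta'$ is analytic. Then $b$ is analytic along $P$, and Lemma \ref{lem:an} with $l=0$ lets us take $g''$ analytic. Hence $\nu$ is analytic, and Lemma \ref{lem:an} with $l=1$ lets us take $\varphi$ analytic.
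\end{proof}

To distinguish Reeb flows from Riemannian geodesic flows when $k=2$, we use the quantity
$$\Xi(\theta)=h(\theta)^2\vol(\theta),\qquad \vol(\theta)=\int|\theta\wedge d\theta|,$$
where $h(\theta)$ is the topological entropy of the Reeb flow. It is unchanged when $\theta$ is multiplied by a constant. Katok \cite{Ka} proved that a closed Riemannian surface $N$ of Euler characteristic $\mathrm e(N)<0$ satisfies $h^2\operatorname{area}(N)\geq2\pi|\mathrm e(N)|$. In terms of its Liouville form $\lambda_N$, this reads
\begin{equation}\label{eq:katok}
\Xi(\lambda_N)\geq4\pi^2|\mathrm e(N)|,
\end{equation}
and equality holds in constant curvature. Arbitrary contact forms obey no such bound \cite{AASS}. We need a violation among reversible forms close to $\lambda$. The following is proved in the appendix.

\begin{prop}\label{prop:ent}
Let $k=2$, and let $f(v)=\operatorname{Re}\Phi(v,v,v,v)$ on $S\Sigma$, where $\Phi$ is a nonzero holomorphic quartic differential. Then $\Xi\big((1+\varepsilon f)\lambda\big)<\Xi(\lambda)$ for all small $\varepsilon\neq0$.
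\end{prop}

\begin{proof}[Proof of the Main Theorem]
Apply Proposition \ref{prop:real} to $g_2$ and $c\lambda$, with $\mathcal G$ the set of negatively curved metrics. We obtain $\mathcal U$ such that, for every $\theta\in\mathcal U$, some negatively curved $g$ realizes $c\theta$ along $j$. Define
$$J:S\Sigma\to SM,\qquad J(v)=j_*X_{c\theta}(v).$$
This map intertwines the Reeb flow of $c\theta$ with the geodesic flow of $g$. It is an immersion because $j$ is. It is injective because $j$ identifies only $v$ with $-v$, while $J(-v)=-J(v)$. Hence $V=J(S\Sigma)$ is a subsystem of dimension $2k-1\geq3$ that double covers $P$. A standard subsystem of this dimension contains a whole $(k-1)$-sphere in some fiber of $SM$, so $V$ is not standard. This proves (1). If $\theta$ is analytic, then so are $g$ and $J$, which proves (2).

For (3), take $\theta=(1+\varepsilon f)\lambda\in\mathcal U$ as in Proposition \ref{prop:ent}. It is analytic, and it is reversible because $f$ is even. Its Reeb flow is Anosov for small $\varepsilon$. Suppose that a $C^1$ diffeomorphism $H:S\Sigma\to SN$ conjugates the Reeb flow of $c\theta$ to the geodesic flow of a closed Riemannian manifold $N$.

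Then $N$ is a surface. Since $\pi_1(SN)$ is not virtually abelian, $\mathrm e(N)<0$. The group $\pi_1(N)$ is the quotient of $\pi_1(SN)$ by its largest normal cyclic subgroup, and likewise for $\Sigma$. So $\mathrm e(N)=\mathrm e(\Sigma)$.

A continuous invariant $1$-form of an Anosov flow vanishes on the stable and unstable bundles, so it is determined by its value on the generator. Thus $H^*\lambda_N=c\theta$. Since $d$ commutes with $C^1$ pullbacks in the sense of distributions, also $H^*d\lambda_N=c\,d\theta$. So $H$ preserves the contact volume as well as the entropy, and
$$\Xi(\lambda_N)=\Xi(\theta)<\Xi(\lambda)=4\pi^2|\mathrm e(N)|.$$
This contradicts \eqref{eq:katok}.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{prop:ent}. Write $S\Sigma=\Lambda\backslash\mathrm{PSL}(2,\R)$. Let $\phi_t$ be the geodesic flow and $m$ the normalized Liouville measure, and let $\langle\cdot,\cdot\rangle$ now denote the inner product of $L^2(m)$. The generator $X$ of $\phi_t$ and the horocyclic fields $U_\pm$ preserve $m$. We normalize them so that
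$$[X,U_\pm]=\pm U_\pm,\qquad [U_+,U_-]=2X.$$
Then $\lambda(U_\pm)=0$ and $d\lambda(U_-,U_+)=2$. The Casimir operator is $X^2+X+U_-U_+$.

The function $\Phi(v,v,v,v)$ and its conjugate are the extreme weight vectors of two orthogonal discrete series representations of weight $8$. On these the Casimir operator acts by $4\cdot3=12$, and the matrix coefficient of a unit extreme vector is $\cosh^{-8}(t/2)$ (see \cite{La}). We scale $f$ so that $\langle f,f\rangle=1$. Then $\int f\,dm=0$ and
\begin{equation}\label{eq:rep}
U_-U_+f=(12-X^2-X)f,\qquad G(t):=\langle f\circ\phi_{-t},f\rangle=\cosh^{-8}(t/2).
\end{equation}
Put $I=\int_0^\infty G\,dt>0$ and $\theta_\varepsilon=(1+\varepsilon f)\lambda$.

\emph{The volume}: We have $\theta_\varepsilon\wedge d\theta_\varepsilon=(1+\varepsilon f)^2\lambda\wedge d\lambda$. Hence
\begin{equation}\label{eq:vol}
\vol(\theta_\varepsilon)=(1+\varepsilon^2)\vol(\lambda).
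\end{equation}

\emph{The periods}: Each closed orbit $\gamma$ of $\phi_t$ continues to a closed Reeb orbit $\gamma_\varepsilon$ of $\theta_\varepsilon$, of period $\ell(\varepsilon)$. We use structural stability with parameters \cite{KKPW}. It gives a $C^3$ curve $\varepsilon\mapsto\tau_\varepsilon$ in a space of H\"older functions, with $\tau_0=1$, such that the Reeb flow of $\theta_\varepsilon$ is topologically conjugate to the flow of $X/\tau_\varepsilon$ and $\ell(\varepsilon)=\int_\gamma\tau_\varepsilon\,dt$. Write
$$\tau_\varepsilon=1+\varepsilon\tau_1+\varepsilon^2\tau_2+O(\varepsilon^3).$$

The loop $\gamma_\varepsilon$ is a critical point of the action $\int\theta_\varepsilon$, so $\ell'(\varepsilon)=\int_{\gamma_\varepsilon}f\lambda$. In particular $\tau_1$ and $f$ have the same periods, and they are cohomologous by Liv\v sic's theorem. Let $y_-U_-+y_+U_+$ be the variation field of $\gamma_\varepsilon$ at $\varepsilon=0$, modulo $X$. Differentiating once more gives
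$$\ell''(0)=\int_\gamma\big(y_-\,U_-f+y_+\,U_+f\big)\,dt.$$
We linearize the equation $d\theta_\varepsilon(\dot\gamma_\varepsilon,\cdot)=0$ and evaluate it on $U_+$ and on $U_-$. This gives
$$2(\dot y_--y_-)=U_+f,\qquad 2(\dot y_++y_+)=-U_-f.$$
These equations and an integration by parts show that the two terms of $\ell''(0)$ are equal. Moreover, the unique periodic solution of the second equation is the restriction to $\gamma$ of the continuous function
$$y=-\frac12\int_0^\infty e^{-t}\,(U_-f)\circ\phi_{-t}\,dt=-\frac12\int_0^\infty U_-(f\circ\phi_{-t})\,dt.$$
So $\tau_2$ and $y\,U_+f$ have the same periods. Since $m$ is a weak limit of measures carried by closed orbits, they have the same integral. By \eqref{eq:rep},
\begin{equation}\label{eq:tau}
\begin{aligned}
\int\tau_2\,dm&=\frac12\int_0^\infty\langle f\circ\phi_{-t},U_-U_+f\rangle\,dt\\
&=\frac12\int_0^\infty(12G-G''-G')\,dt=6I+\frac12 .
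\end{aligned}
\end{equation}

\emph{The entropy}: Let $\mathcal P$ be the topological pressure for $\phi_t$. We use the following standard facts (see \cite{PP}). The entropy $h=h(\theta_\varepsilon)$ is the solution of $\mathcal P(-h\tau_\varepsilon)=0$. The pressure is analytic on H\"older functions and depends only on their cohomology classes. Finally, since $m$ is the measure of maximal entropy and $h(\lambda)=1$,
$$\mathcal P(s+\psi)=1+s+\int\psi\,dm+\tfrac12\operatorname{Var}(\psi)+O(\|\psi\|^3)$$
for constants $s$ and small H\"older functions $\psi$. Here $\operatorname{Var}$ is the asymptotic variance, so $\operatorname{Var}(f)=\int_{\R}G\,dt=2I$. Together with \eqref{eq:tau}, this gives
$$h(\theta_\varepsilon)=1+\varepsilon^2\Big(I-\int\tau_2\,dm\Big)+O(\varepsilon^3)=1-\Big(5I+\frac12\Big)\varepsilon^2+O(\varepsilon^3).$$
Combining this with \eqref{eq:vol}, we get
$$\Xi(\theta_\varepsilon)=\big(1-10I\varepsilon^2+O(\varepsilon^3)\big)\,\Xi(\lambda).$$
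Since $I>0$, Proposition \ref{prop:ent} follows. \qed

\end{document}
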